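\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bn}{bn}
\DeclareMathOperator{\sbn}{sbn}
\DeclareMathOperator{\had}{had}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sY}{\mathscr{Y}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{\bf Treewidth of Products of Graphs\\ via Products of Brambles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Treewidth measures how closely a graph resembles a tree. Kaul [2026] proved that
$\tw(G\boxtimes H)\geq(\tw(G)+1)(\tw(H)+1)-1$ for all graphs $G$ and $H$.
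We give a simpler proof, in which a bramble of the required order is written down
explicitly from brambles in the two factors. The same construction yields Kaul's
inequalities for Cartesian products, strict bramble number, and pathwidth. It also
shows that $\pw(G\cprod H)\geq\frac12(\pw(G)+1)(\pw(H)+1)-1$, which answers a
question of Kaul.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Treewidth\footnote{Graphs are finite, simple, and non-empty. A set
$X\subseteq V(G)$ is \emph{connected} if it induces a connected subgraph. A
\emph{tree-decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag},
to each node of a tree, so that each edge has both ends in some bag, and the nodes
whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth}
$\tw(G)$ is the least $k$ such that $G$ has a tree-decomposition with bags of size
at most $k+1$. Requiring the tree to be a path defines the \emph{pathwidth}
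$\pw(G)$.}
quantifies how far a graph is from being a tree. Grids show that a product can have
far larger treewidth than its factors. This paper concerns how much growth is
guaranteed.

The \emph{strong product} $G\boxtimes H$ has vertex set $V(G)\times V(H)$. Distinct
vertices $(g,h)$ and $(g',h')$ are adjacent in it when $g,g'$ are equal or adjacent
in $G$ and $h,h'$ are equal or adjacent in $H$. Our main contribution, given in
Section~\ref{sec:strong}, is a short proof of the following theorem of
Kaul~\cite{Kaul}.

\begin{theorem}[\cite{Kaul}]
\label{thm:main}
Any two graphs $G$ and $H$ satisfy
$\tw(G\boxtimes H)\geq(\tw(G)+1)(\tw(H)+1)-1$.
\end{theorem}

Equality holds for complete graphs. Theorem~\ref{thm:main} settled a problem of
Hickingbotham and Wood~\cite{HW}. They, and independently Kozawa, Otachi, and
Yamazaki~\cite{KOY}, had obtained the bound with $\had(H)$ in place of $\tw(H)+1$,
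where $\had(H)$ is the number of vertices in a largest complete minor of $H$.

Like Kaul's proof, ours uses brambles. Sets $X,Y\subseteq V(G)$ \emph{touch} if
some vertex of $X$ is equal or adjacent to some vertex of $Y$. A \emph{bramble} is
a family of non-empty connected sets of vertices, any two of which touch. Its
\emph{order} is the least size of a set of vertices meeting every member. The only
result needed for our proof of Theorem~\ref{thm:main} is the duality theorem of
Seymour and Thomas.

\begin{theorem}[\cite{ST}]
\label{thm:duality}
The largest order of a bramble in a graph $G$ is $\tw(G)+1$.
\end{theorem}

Kaul starts from a tree-decomposition of $G\boxtimes H$ and a bramble in $G$, the
latter supplied by Theorem~\ref{thm:duality}. He records which copies of the bramble
are hit by each bag, and then verifies, using two facts about how bags meet
connected sets and brambles, that these records form a tree-decomposition of $H$.
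We take a bramble in each factor and multiply them. No tree-decomposition appears in
the argument, and the result is an explicit certificate for the lower bound.

The multiplication is the classical \emph{wreath product} of set systems, which
Erd\H{o}s and Lov\'asz~\cite{EL} used to build intersecting families. The count
showing that it multiplies the sizes of smallest hitting sets is also known; see
Frankl and Wang~\cite[Claim~5.4]{FW}. Our observation is that the wreath product of
two brambles is a bramble in the strong product. Two special cases are close to
earlier constructions. Hickingbotham and Wood~\cite{HW} combine a bramble in $G$
with the disjoint branch sets of a complete minor of $H$, and
Kaul~\cite[Lemma~17]{Kaul} combines a bramble in one factor of a lexicographic
product with the single vertices of the other. The touching property
\eqref{eq:touch} below also occurs in Kaul's proof of Theorem~\ref{thm:main}.

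The rest of the paper gives further uses of the construction, none of which is
needed for Theorem~\ref{thm:main}. The \emph{Cartesian product} $G\cprod H$ is the
spanning subgraph of $G\boxtimes H$ formed by the edges whose ends agree in one
coordinate. A bramble is \emph{strict} if any two members intersect, and $\sbn(G)$
denotes the largest order of a strict bramble in $G$. In Section~\ref{sec:cartesian}
we recover two more of Kaul's inequalities.

\begin{theorem}[\cite{Kaul}]
\label{thm:cartesian}
Any two graphs $G$ and $H$ satisfy
\[
\tw(G\cprod H)\geq\sbn(G)(\tw(H)+1)-1
\quad\text{and}\quad
\sbn(G\cprod H)\geq\sbn(G)\sbn(H).
\]
\end{theorem}

Since $\sbn(G)\geq\frac12(\tw(G)+1)$ by~\cite{KOY}, the first inequality gives
$\tw(G\cprod H)\geq\frac12(\tw(G)+1)(\tw(H)+1)-1$. The original proof of the second
inequality uses a duality theorem of Lardas, Protopapas, Thilikos, and
Zoros~\cite{LPTZ}, whereas ours uses only the definitions.

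Finally, Section~\ref{sec:pathwidth} treats pathwidth. The first theorem below is
Kaul's. The second gives a positive answer to~\cite[Question~22]{Kaul}.

\begin{theorem}[\cite{Kaul}]
\label{thm:pw-strong}
Any two graphs $G$ and $H$ satisfy
$\pw(G\boxtimes H)\geq(\pw(G)+1)(\pw(H)+1)-1$.
\end{theorem}

\begin{theorem}
\label{thm:pw-cartesian}
Any two graphs $G$ and $H$ satisfy
\[
\pw(G\cprod H)\geq\left\lceil\tfrac12(\pw(G)+1)\right\rceil(\pw(H)+1)-1.
\]
\end{theorem}

The factor $\frac12$ cannot be increased, because
$\pw(K_n\cprod K_n)=(\frac12+o(1))n^2$; see Harvey and Wood~\cite{HarveyWood}.

\section{Treewidth of a Strong Product}
\label{sec:strong}

This section contains the whole proof of Theorem~\ref{thm:main}.

For $h\in V(H)$, call $V(G)\times\{h\}$ the \emph{row} of $h$. Given a family $\sA$
of subsets of $V(G)$ and a family $\sB$ of subsets of $V(H)$, let $\sA\wr\sB$ be the
family of all sets
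\[
\bigcup_{h\in B}\bigl(A_h\times\{h\}\bigr),
\qquad\text{where $B\in\sB$, and $A_h\in\sA$ for each $h\in B$.}
\]
In words: pick a member of $\sB$, and in each of its rows pick a member of $\sA$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:duality}, $G$ has a bramble $\sA$ of order $a:=\tw(G)+1$, and
$H$ has a bramble $\sB$ of order $b:=\tw(H)+1$. By the same theorem, it suffices to
show that $\sA\wr\sB$ is a bramble in $G\boxtimes H$ of order at least $ab$.

For all $A,A'\in\sA$, the set $A\times\{h\}$ is non-empty and connected, and since
$A$ touches $A'$, the definition of $\boxtimes$ gives:
\begin{equation}
\label{eq:touch}
\text{$A\times\{h\}$ touches $A'\times\{h'\}$ whenever $h$ and $h'$ are equal or
adjacent.}\tag{$\star$}
\end{equation}
So the members of $\sA\wr\sB$ are non-empty and connected because those of $\sB$
are, and they pairwise touch because those of $\sB$ do.

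Let $S$ be a set of fewer than $ab$ vertices of $G\boxtimes H$. Fewer than $b$ rows
contain $a$ or more vertices of $S$, so some $B\in\sB$ uses none of these rows. For
each $h\in B$, the row of $h$ contains fewer than $a$ vertices of $S$, so
$A_h\times\{h\}$ misses $S$ for some $A_h\in\sA$. The union of these sets is a
member of $\sA\wr\sB$ that misses $S$.
\end{proof}

It matters that $A_h$ may vary with $h$. The sets $A\times B$ alone also form a
bramble, but its order can be too small. For instance, if $\sA=\sB$ is the bramble
of order $2$ formed by the edges of $K_3$, then the three vertices $(v,v)$ meet
every set $A\times B$.

\section{Strict Brambles and Cartesian Products}
\label{sec:cartesian}

Here we deduce Theorem~\ref{thm:cartesian}. The diagonal edges of $G\boxtimes H$
were used above only for \eqref{eq:touch}, and they are unnecessary when the members
of $\sA$ intersect.

\begin{proof}[Proof of Theorem~\ref{thm:cartesian}]
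Let $\sA$ be a strict bramble in $G$ of order $\sbn(G)$, and let $\sB$ be a bramble
in $H$ of order $b$. Any $A,A'\in\sA$ share a vertex $g$, and $(g,h),(g,h')$ are
equal or adjacent in $G\cprod H$ whenever $h,h'$ are equal or adjacent in $H$. Thus
\eqref{eq:touch} holds in $G\cprod H$, and the argument of Section~\ref{sec:strong}
shows that $\sA\wr\sB$ is a bramble in $G\cprod H$ of order at least $\sbn(G)\,b$.
Taking $b=\tw(H)+1$ gives the first inequality, by Theorem~\ref{thm:duality}.

For the second, take $\sB$ to be strict with $b=\sbn(H)$. Any two members of
$\sA\wr\sB$ then use a common row, and they intersect in that row because $\sA$ is
strict. So $\sA\wr\sB$ is strict.
\end{proof}

\section{Pathwidth of Product Graphs}
\label{sec:pathwidth}

It remains to establish Theorems~\ref{thm:pw-strong} and~\ref{thm:pw-cartesian}. We
first put the duality theorem for pathwidth in a form to which the wreath product
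applies.

A \emph{separation} of $G$ is a pair $(L,R)$ of possibly empty sets of vertices that
do not touch. Its \emph{order} is $|V(G)\setminus(L\cup R)|$. For an integer
$k\geq1$, a \emph{$k$-hedge} in $G$ is a family $\sA$ of non-empty, pairwise
touching sets of vertices such that, for every separation $(L,R)$ of order less than
$k$, some member of $\sA$ is contained in $L$ or in $R$. The members need not be
connected. A hedge is \emph{strict} if any two members intersect. The next statement
rewords a theorem of Bienstock, Robertson, Seymour, and Thomas.

\begin{theorem}[\cite{BRST}]
\label{thm:pw-duality}
A graph $G$ has a $k$-hedge if and only if $\pw(G)+1\geq k$.
\end{theorem}

To explain the rewording, write $V:=V(G)$, and call $(X,Y)$ a \emph{cut} if
$G[X]\cup G[Y]=G$ and $|X\cap Y|<k$. The duality theorem of~\cite{BRST}, in the form
given by (4.1) there, says that $\pw(G)+1\geq k$ exactly when $G$ has a
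\emph{stoppage} of order $k-1$. This is a set $\sY$ of cuts that contains $(X,Y)$ or
$(Y,X)$ for each cut $(X,Y)$, and satisfies $G[X]\cup G[X']\neq G$ for all
$(X,Y),(X',Y')\in\sY$. Now $G[X]\cup G[X']\neq G$ means precisely that
$V\setminus X$ touches $V\setminus X'$. In particular, $(X,Y)$ is a cut exactly when
$(V\setminus X,V\setminus Y)$ is a separation of order less than $k$. Hence a
stoppage $\sY$ gives the $k$-hedge $\{V\setminus X:(X,Y)\in\sY\}$. Conversely, given
a $k$-hedge, the cuts $(X,Y)$ for which $V\setminus X$ contains a member form a
stoppage.

The passage from a separation of the product to a separation of $H$ in the next
proof is adapted from~\cite[Claim~1]{Kaul}.

\begin{lemma}
\label{lem:product}
If $\sA$ is an $a$-hedge in $G$ and $\sB$ is a $b$-hedge in $H$, then $\sA\wr\sB$ is
an $ab$-hedge in $G\boxtimes H$. If $\sA$ is strict, then $\sA\wr\sB$ is also an
$ab$-hedge in $G\cprod H$.
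\end{lemma}

\begin{proof}
In both cases \eqref{eq:touch} holds in the product concerned, so the members of
$\sA\wr\sB$, which are non-empty, pairwise touch. Let $(L,R)$ be a separation of the
product of order less than $ab$. Let $L'$ be the set of all $h\in V(H)$ such that
$A\times\{h\}\subseteq L$ for some $A\in\sA$, and define $R'$ from $R$ in the same
way. By \eqref{eq:touch}, $L'$ and $R'$ do not touch.

If $h\notin L'\cup R'$, then $(L,R)$ restricted to the row of $h$ gives a separation
of $G$ with no member of $\sA$ inside either side. That row therefore has at least
$a$ vertices outside $L\cup R$. So there are fewer than $b$ such $h$; that is, the
separation $(L',R')$ has order less than $b$. Hence some $B\in\sB$ is contained in
$L'$, say. Choosing $A_h\times\{h\}\subseteq L$ for each $h\in B$ gives a member of
$\sA\wr\sB$ contained in $L$.
\end{proof}

Our last lemma is a pathwidth counterpart of the bound
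$\sbn(G)\geq\frac12(\tw(G)+1)$ from~\cite{KOY}.

\begin{lemma}
\label{lem:half}
Every graph $G$ with a $k$-hedge has a strict $\lceil k/2\rceil$-hedge.
\end{lemma}

\begin{proof}
Let $\sA$ be a $k$-hedge. For $P\subseteq V(G)$, let $N(P)$ be the set of vertices
outside $P$ with a neighbour in $P$. Let $\sA'$ consist of the sets $P$ that contain
a member of $\sA$ and satisfy $|N(P)|<k/2$. If a separation $(L,R)$ has order less
than $\lceil k/2\rceil$, then $|N(L)|<k/2$ and $|N(R)|<k/2$, so $L$ or $R$ belongs
to $\sA'$.

Suppose that $P,Q\in\sA'$ are disjoint, and put
\[
S:=N(P)\cup N(Q),\qquad L:=P\setminus S,\qquad R:=V(G)\setminus(P\cup S).
\]
Then $R$ does not touch $P$, and $L$ does not touch $Q$. In particular, $(L,R)$ is a
separation of order $|S|<k$, so $L$ or $R$ contains some $A\in\sA$. But $A$ touches
both $P$ and $Q$, since each contains a member of $\sA$. This contradiction shows
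that the members of $\sA'$ pairwise intersect.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pw-strong} and~\ref{thm:pw-cartesian}]
Let $a:=\pw(G)+1$ and $b:=\pw(H)+1$. By Theorem~\ref{thm:pw-duality}, $G$ has an
$a$-hedge and $H$ has a $b$-hedge. By Lemma~\ref{lem:half}, $G$ also has a strict
$\lceil a/2\rceil$-hedge. Lemma~\ref{lem:product} now provides an $ab$-hedge in
$G\boxtimes H$ and a $\lceil a/2\rceil b$-hedge in $G\cprod H$. Applying
Theorem~\ref{thm:pw-duality} to each product gives the two bounds.
\end{proof}

We close with a problem about the method. Both our proof of Theorem~\ref{thm:main}
and Kaul's obtain their brambles from Theorem~\ref{thm:duality}.

\begin{question}
Does Theorem~\ref{thm:main} have a comparably short proof directly from the
definition of treewidth?
\end{question}

\end{document}
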